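# A local limit theorem, sharp large deviations and a Berry–Esseen bound for Brownian motion on treebolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendikov, Saloff-Coste, Salvatori and Woess proved a law of large numbers and a central limit theorem for the distance travelled by Brownian motion on treebolic space. We prove a local limit theorem for this distance, with relative error $o(1)$ uniformly from the central limit scale to the large deviation scale. The large deviation prefactor is $t^{-1/2}$ with drift and $t^{3/2}$ without drift. We also obtain the rate $t^{-1/2}$ in both the Gaussian and the non-Gaussian limit theorem, and an almost sure invariance principle.

## 1. Introduction

### Setting and previous results

Fix $q>1$, an integer $p\ge2$, $\alpha\in\mathbb R$ and $\beta>0$. Put $L=\log q$. Let $\mathbb T$ be the metric tree in which every vertex has one predecessor and $p$ successors. Let $\mathfrak h$ be its level function and $o$ a vertex of level $0$. Treebolic space is
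$$\mathsf{HT}=\{(x+ie^h,w)\in\mathbb H\times\mathbb T:\ h=L\,\mathfrak h(w)\},$$
with the length metric $d$ induced by the hyperbolic metric.

Let $X_t=(x_t+ie^{H_t},W_t)$ be the Brownian motion of [2]. Its generator $\Delta_{\alpha,\beta}$ equals $y^2(\partial_x^2+\partial_y^2)+\alpha y\partial_y$ in each strip, with a Kirchhoff condition of weight $\beta$ on the bifurcation lines. Unless stated otherwise, $X_0=\mathfrak o=(i,o)$. Write
$$d_t=d(X_0,X_t),\qquad a=\beta p\,q^{\alpha-1},\qquad \bar a=\max(a,1/a).$$
Let $\varsigma=1$ if $a\ge1$ and $\varsigma=-1$ otherwise. For a continuous function $g$ put
$$\Psi_{t_1,t_2}(g)=2\max_{[t_1,t_2]}g-2\min_{[t_1,t_2]}g-|g(t_2)-g(t_1)|.$$
Let $B$ be standard Brownian motion and $\mathcal D=\Psi_{0,1}(B)$. Let $\mathcal N$ be standard normal, with density $\phi$.

The main results on the distance in [2, Theorems 5.1, 6.6, 6.7] are that $d_t/t\to\ell$ almost surely and
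$$\frac{d_t-\ell t}{\sigma\sqrt t}\ \Longrightarrow\ \mathcal Z:=\begin{cases}\mathcal N,&a\ne1,\\ \mathcal D,&a=1.\end{cases}\tag{1}$$
The constants are recalled below; $\ell=0$ exactly when $a=1$.

To my knowledge these are still the best results on $d_t$. The sequel [3] treats harmonic functions. The analogues of (1) for Diestel–Leader graphs [5] and Sol [7] are also weak limit theorems without a rate. For random walks on related groups, Revelle [11] proved laws of the iterated logarithm, and Brieussel, Tessera and Zheng [6] proved concentration inequalities. Corso [8] studies large deviation principles for distances under countable group actions, and lists moderate deviations and Berry–Esseen bounds among further questions.

### New results

With $c_0=(\alpha-1)/2$, define the entire function
$$\Upsilon(\lambda)=(\beta p+1)\cosh\Big(L\sqrt{c_0^2+\lambda}\Big)+(\beta p-1)\,c_0\,\frac{\sinh\big(L\sqrt{c_0^2+\lambda}\big)}{\sqrt{c_0^2+\lambda}}.$$
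Let $\Lambda(\theta)$ be the largest real solution $\lambda$ of
$$\frac{\Upsilon(\lambda)}{\Upsilon(0)}=\frac{\bar a q^\theta+q^{-\theta}}{\bar a+1}.$$
Then $\ell=\Lambda'(0)$ and $\sigma^2=\Lambda''(0)$. (The variance printed in the arXiv version of [2, Theorem 6.6] is that of $H_t/L$ and must be multiplied by $L^2$.) Define
$$\theta_v=(\Lambda')^{-1}(v),\qquad I(v)=v\theta_v-\Lambda(\theta_v).$$
For example, $I(v)=(v-|\alpha-1|)^2/4$ when $\beta p=1$.

We shall show that $\mathcal D$ has the strictly positive density
$$f(x)=\Big(x^4-\frac92\Big)\phi(x)+4\sum_{j\ge2}\frac{j^2}{j^2-1}\Big(j^2x^2-\frac{j^2+1-8\cdot\mathbf 1_{j\text{ odd}}}{j^2-1}\Big)\phi(jx),\quad x>0.\tag{2}$$
Put
$$\rho_t(r)=\frac{e^{-tI(r/t)}}{\sqrt{2\pi\sigma^2t}}\times\begin{cases}1,&a\ne1,\\ (f/\phi)\big(r/(\sigma\sqrt t)\big),&a=1.\end{cases}$$
Let $\mathcal V=(0,\infty)$ if $a\neq1$ and $\mathcal V=[0,\infty)$ if $a=1$.

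**Theorem 1 (local limit theorem).** For each $\delta>0$ there is a continuous, strictly positive function $\Theta_\delta$ on $\mathcal V\times\mathbb R$, which is $L$-periodic in the second variable, such that
$$P(r<d_t\le r+\delta)\sim\Theta_\delta(r/t,r)\,\rho_t(r)\qquad(t\to\infty).$$
For every $\varepsilon>0$ this holds uniformly for $\varepsilon t\le r\le t/\varepsilon$ if $a\ne1$, and uniformly for $\varepsilon\sqrt t\le r\le t/\varepsilon$ if $a=1$. Moreover $\Theta_L(\ell,\cdot)\equiv L$.

A probabilistic formula for $\Theta_\delta$ is given in (20).

**Corollary 2 (sharp moderate and large deviations).** If $(r-\ell t)/\sqrt t\to\infty$ and $r=O(t)$, then
$$P(d_t>r)\sim\frac{\Theta_L(r/t,r)}{1-q^{-\theta_{r/t}}}\,\rho_t(r).$$
In particular, for each $v>\ell$ there is a positive continuous $L$-periodic function $C_v$ with
$$P(d_t>vt)\sim C_v(vt)\,e^{-tI(v)}\times\begin{cases}t^{-1/2},&a\ne1,\\ t^{3/2},&a=1.\end{cases}$$

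The extra factor $t^2$ arises because, without drift, an optimal path may reverse its vertical direction twice, at freely chosen levels.

**Theorem 3 (Berry–Esseen bound).** For all parameters and every starting point,
$$\sup_x\Big|P\Big(\frac{d_t-\ell t}{\sigma\sqrt t}\le x\Big)-P(\mathcal Z\le x)\Big|=O(t^{-1/2}).$$
The order is optimal: for $X_0=\mathfrak o$ and fixed $q$, $\alpha$ and product $\beta p$, the left side is $o(t^{-1/2})$ for at most one value of $p$.

**Theorem 4 (almost sure invariance principle).** One can construct $X$ and $B$ on one probability space so that, with $\widetilde B_t=\ell t+\sigma B_t$,
$$\sup_{0\le t_1\le t_2\le t}\big|d(X_{t_1},X_{t_2})-\Psi_{t_1,t_2}(\widetilde B)\big|=O(\log t)\quad\text{a.s.}$$
In particular, (1) holds in functional form, and almost surely
$$\limsup_{t\to\infty}\frac{d_t-\ell t}{\sqrt{2t\log\log t}}=\sigma .$$
If $a=1$, then also $\liminf_{t\to\infty} d_t\sqrt{(\log\log t)/t}=\pi\sigma/\sqrt2$ almost surely.

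Comparing the distance with the extremes of the height is an idea used in [2, 5], following Grincevičius and Cartwright–Kaimanovich–Woess. Exponential tilting goes back to Cramér and Bahadur–Rao. The main new step is to control the error of that comparison, and to find its limit law, under conditioning on events that may be exponentially rare. We do this by deleting and inserting excursions, in the spirit of Kesten's pattern arguments.

Constants $c,C>0$ may depend on the parameters and change from line to line.

## 2. Reduction to the height process

We use the following facts from [1] and [2, §§2–4].

**(F1)** The operator $\Delta_{\alpha,\beta}$ is essentially self-adjoint on a space $\mathcal C$ of compactly supported continuous functions that are smooth in each closed strip and satisfy the Kirchhoff condition. Its semigroup is conservative and Feller, and $X$ has continuous paths. The projection $W$ is the symmetric diffusion generated by $\Delta^{\mathbb T}=\partial_h^2+(\alpha-1)\partial_h$ with the same Kirchhoff condition. It has a transition density.

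**(F2)** The transition kernel of $X$ is invariant under a group of isometries that is transitive on the union of the bifurcation lines. This group induces all automorphisms of $\mathbb T$ that preserve the predecessor relation. The law of $H$ depends only on $(q,\alpha,\beta p)$.

**(F3)** Let $T_0=0$, and let $T_{n+1}$ be the first time after $T_n$ at which $|H_t-H_{T_n}|=L$. The *pieces* $(H_{T_{n-1}+t}-H_{T_{n-1}})_{0\le t\le\tau_n}$, where $\tau_n=T_n-T_{n-1}$, are i.i.d. The walk $S_n=H_{T_n}/L$ steps up with probability $a/(1+a)$ and is independent of $(\tau_n)$. Also
$$\psi(\lambda):=Ee^{-\lambda\tau_1}=\Upsilon(0)/\Upsilon(\lambda)$$
for $\lambda\ge0$ [2, Proposition 4.6].

Let $N_t=\max\{n:T_n\le t\}$. Let $M_n$ and $m_n$ be the maximum and minimum of $S_0,\dots,S_n$, and put
$$u_n=\min(0,S_n)-m_n,\qquad u_n'=M_n-\max(0,S_n),\qquad V_n=(u_n,u'_n,S_n),$$
$$D_n=|S_n|+2u_n+2u_n'=2(M_n-m_n)-|S_n|\le n .$$

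For $\mathfrak z=(x+ie^h,w)$, define $U\ge0$ by requiring that the minimum of $L\mathfrak h$ on the tree geodesic from $o$ to $w$ be $\min(0,h)-U$. Write $U_t$ for its value at $X_t$.

**Lemma 5.** The distance $d(\mathfrak o,\mathfrak z)$ is a function of $(x,h,U)$ that is nondecreasing in $U$, and
$$\big|d(\mathfrak o,\mathfrak z)-|h|-2U-\log(1+x^2e^{-2h^+})\big|\le\log(1+e^{-2|h|}).$$

*Proof.* Let $z=x+iy$ with $y=e^h$. By the definition of the metric [2, (2.7)], $d=d(\mathfrak o,\mathfrak z)$ is the least length of a path in $\mathbb H$ from $i$ to $z$ that reaches logarithmic height $\min(0,h)-U$. This gives the monotonicity.

Exchanging the two points by an affine isometry, we may assume $h\ge0$. Then $d\le2U+d_{\mathbb H}(i,z)$, so
$$e^d\le e^{2U}\frac{|z|^2+1}{y}\le e^{2U}\frac{|z|^2}{y}(1+y^{-2}).$$

The formula for $\cosh d_{\mathbb H}$ and the inequality $e^{-d_{\mathbb H}(z_1,z_2)}\le y_1/y_2$ give $e^{d_{\mathbb H}(z_1,z_2)}\ge|z_2-x_1|^2/(y_1y_2)$. Apply this twice, with $z_1=x'+ie^{-U}$ a point of the shortest path. We get
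$$e^d\ge e^{2U}(1+x'^2)|z-x'|^2/y.$$
By Cauchy–Schwarz,
$$|z|^2\le(1+x'^2)(|z-x'|^2+1)\le(1+x'^2)|z-x'|^2(1+y^{-2}).$$
Since $\log(|z|^2/y)=h+\log(1+x^2e^{-2h})$, the lemma follows. ∎

**Lemma 6.** Let $t$ be deterministic or one of the times $T_n$, and put $A_t=2\int_0^te^{2H_{t'}}dt'$. Jointly with $H$, the pair $(x_t,U_t)$ can be represented as
$$x_t=\sqrt{A_t}\,\mathcal N,\qquad U_t=\big(\min(0,H_t)-Lm_{N_t}-LG\big)^+,$$
where $H,\mathcal N,G$ are independent and $P(G\ge j)=p^{-j}$ for $j=0,1,\dots$

*Proof.* We first show that $x_t$ is a Brownian motion independent of $W$, run with the clock $A_t$. Let $\widetilde P_t$ be the semigroup of the Markov process defined in that way, and let $P_t$ be the semigroup of $X$.

In the coordinates $(x,w)$ the symmetrizing measure is a product, and $\Delta_{\alpha,\beta}=e^{2h}\partial_x^2+\Delta^{\mathbb T}$. The Fourier transform in $x$ turns $\widetilde P_t$ into the direct integral of the Feynman–Kac semigroups with self-adjoint generators $\Delta^{\mathbb T}-\xi^2e^{2h}$.

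For $F\in\mathcal C$, each $\widehat F(\xi,\cdot)$ is continuous, compactly supported and smooth on edges, and satisfies the Kirchhoff condition. It therefore lies in the domain of the corresponding generator, which maps it to $\widehat{\Delta_{\alpha,\beta}F}(\xi,\cdot)$. Essential self-adjointness gives $\widetilde P_t=P_t$ on $L^2$.

Since $\widetilde P_\epsilon$ has a density, $\widetilde P_tF=\widetilde P_\epsilon P_{t-\epsilon}F$ everywhere for $F\in C_c$. Letting $\epsilon\downarrow0$ and using the Feller property gives equality at every starting point.

Next fix an integer $m\le0$. When $H$ first hits $Lm$, the process $W$ is at the ancestor $o_m$ of $o$ at level $m$. Applying a level-preserving automorphism that fixes $o_m$ to the subsequent path preserves the law of $W$ and leaves $H$ unchanged.

Hence, given $H$ with $m_{N_t}=m$ and $H_t\ge Lm$, the point $W_t$ is uniform among the points of its height above $o_m$. If $H_t<Lm$, it lies on the edge below $o_m$. A uniform upward ray from $o_m$ shares a number of edges distributed as $G$ with a fixed upward ray through $o$. So in both cases the lowest height between $o$ and $W_t$ has the law of $\min(0,H_t,L(m+G))$. ∎

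Put
$$\mathcal R_t=d_t-LD_{N_t},\qquad \Gamma_t=A_t\,q^{-2M_{N_t}}.$$
Since $|H_t-LS_{N_t}|<L$, Lemmas 5 and 6 give
$$\log(\Gamma_t\mathcal N^2)-2LG-C\le\mathcal R_t\le\log(1+\Gamma_t\mathcal N^2)+C.\tag{3}$$
On $\{N_t=n\}$ with $n\ge1$, let $j_0\le n$ be the first index with $S_{j_0-1}\ge M_n-1$. Then
$$2q^{-4}\tau_{j_0}\le\Gamma_t\le2q^2\Big(\sum_{j=1}^nq^{2(S_{j-1}-M_n)}\tau_j+q^{2(S_n-M_n)}(t-T_n)\Big).\tag{4}$$
In all cases $\Gamma_t\le 2q^2t$, so
$$d_t\le LN_t+\log(1+2q^2t\,\mathcal N^2)+C.\tag{5}$$

## 3. Three lemmas on simple random walk

In this section $\mathbf P$ is the law of the *symmetric* walk, and $0\le k\le n$ with $k\equiv n\pmod2$. Put
$$g_n(k)=\mathbf P(S_n=k),\qquad Q_n(k)=\mathbf P(D_n=k).$$
An *$s$-sequence* is a sequence of pairs $(n,k)$ with $n\to\infty$, $\liminf k/\sqrt n>0$ and $k/n\to s\in[0,1)$.

**Lemma 7.**

(a) The density of $\mathcal D$ is (2). It is bounded, and positive on $(0,\infty)$. Moreover
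$$\sup_x|\mathbf P(D_n\le x\sqrt n)-P(\mathcal D\le x)|\le Cn^{-1/2}.$$

(b) Each value of $V_n$ with $D_n=k$ has probability at most $C(n+k^2)n^{-2}g_n(k)$. Consequently $Q_n(k)\le C(1+k^4/n^2)g_n(k)$.

(c) Along an $s$-sequence, $Q_n(k)\sim(1+s)^{-2}\,(f/\phi)(k/\sqrt n)\,g_n(k)$.

*Proof.* By time reversal it suffices to treat endpoints $h\ge0$. For $h\equiv n$, let
$$\Phi(u,u',h)=\mathbf P(u_n<u,\ u_n'<u',\ S_n=h),\qquad R=u+u'+h.$$
Then $\mathbf P(V_n=(u,u',h))$ is the mixed forward difference of $\Phi$ in $u$ and $u'$. We use the two classical expansions for a walk killed outside an interval (compare [10]):
$$\Phi(u,u',h)=\sum_{j\ge0}\ \sum_{e,e'\in\{j,j+1\}}(-1)^{e+e'}g_n\big((2j+1)h+2eu+2e'u'\big),\tag{6}$$
and $\Phi(u,u',h)=2n^{-1/2}\Phi_n\big((u,u',h)/\sqrt n\big)$, where
$$\Phi_n(u,u',h)=\frac2R\sum_{j\ge1}c_n\Big(\frac{\pi j}R\Big)\sin\frac{\pi ju}R\,\sin\frac{\pi j(u+h)}R,\qquad c_n(y)=\cos^n\Big(\frac y{\sqrt n}\Big)\mathbf 1_{y<\pi\sqrt n/2}.\tag{7}$$
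The Brownian analogue $\Phi_\infty$ is given by (6) with $\phi$ in place of $g_n$, and by (7) with $c_\infty(y)=e^{-y^2/2}$.

Put $F_n=\partial_u\partial_{u'}\Phi_n$. Then $F_\infty$ is the joint density of the Brownian triple on $h\geq 0$, so $\mathcal D$ has density
$$f(x)=2\iint_{u,u'\ge0,\ u+u'\le x/2}F_\infty(u,u',x-2u-2u')\,du\,du'.$$

*The formula for $f$.* Differentiate the Brownian version of (6) and integrate over the triangle. By the Hermite–Genocchi formula,
$$f(x)=2x^2\sum_{j\ge0}\sum_{e,e'\in\{j,j+1\}}(-1)^{e+e'}ee'\,\phi[(2j+1)x,ex,e'x],$$
where the bracket is a second divided difference. The term $j=0$ contributes $x^2\phi''(x)$. The term $j\ge1$ contributes twice
$$\frac{(2j+1)^2\phi((2j+1)x)}{j^2(j+1)^2}+\Big(\frac{j^3x^2}{j+1}-\frac{j^2}{(j+1)^2}-2j\Big)\phi(jx)+\Big(\frac{(j+1)^3x^2}{j}-\frac{(j+1)^2}{j^2}+2j+2\Big)\phi((j+1)x).$$
Collecting terms gives (2).

*Positivity.* The Laplace transform in time, at $z^2/2$, of the killed Brownian kernel is $2\sinh(zu)\sinh(zu')/(z\sinh zR)$. Its mixed derivative is
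$$\frac{2z}{\sinh zR}\cdot\frac{\sinh(zu)\sinh(zu')+\sinh(z(u+h))\sinh(z(u'+h))}{\sinh^2zR}.$$
The functions $\sinh(zy)/\sinh(zR)$, for $0<y<R$, and $zR/\sinh(zR)$ are transforms of strictly positive functions of time. These are exit-time densities of Brownian motion and of the Bessel(3) process. So $F_\infty>0$ in the open octant, and $f>0$.

*The central range.* Taylor's formula for $y\le n^{1/4}$, together with $\cos y\le e^{-y^2/2}$ on $[0,\pi/2]$, gives for large $n$
$$|c_n^{(i)}(y)-c_\infty^{(i)}(y)|\le Cn^{-1}e^{-y^2/4}\qquad(i\le2,\ y\ge0).$$
Put $y_j=\pi j/R$ and note that $1/R\le y_j$. Differentiating (7) gives
$$|F_n-F_\infty|\le \frac Cn\cdot\frac1R\sum_{j\ge1}(1+y_j)^4e^{-y_j^2/4}\le \frac Cn$$
uniformly. Also $|F_\infty|+|\nabla F_\infty|\le Ce^{-x^2/4}$ with $x=h+2u+2u'$; use (7) for $x\le1$ and (6) for $x\ge1$.

Therefore, with $x=k/\sqrt n$, each triple with $D_n=k$ has probability
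$$2n^{-3/2}\Big(F_\infty\big((u,u',|h|)/\sqrt n\big)+O\big(n^{-1/2}e^{-x^2/4}+n^{-1}\big)\Big).$$
Summing over the triples gives
$$Q_n(k)=2n^{-1/2}f(x)+O\Big((1+x)^2\big(n^{-1}e^{-x^2/4}+n^{-3/2}\big)\Big).$$
This proves (b) and (c) for bounded $x$. Summing over $k$ proves the estimate in (a) for $x\le\log n$, and monotonicity extends it to all $x$.

*The range $k\ge\sqrt n$.* Let $\nabla^2g_n(i)=g_n(i)-2g_n(i+2)+g_n(i+4)$. For $0\le i\le n$ we have
$$\frac{g_n(i+2)}{g_n(i)}=\frac{n-i}{n+i+2}\le e^{-i/n},\qquad \nabla^2g_n(i)=g_n(i)\Big(\frac{4i^2}{(n+i)^2}+O\Big(\frac1n\Big)\Big).$$
Hence $|\nabla^2g_n(k+y)|\le C(k/n)^2g_n(k)e^{-ky/(4n)}$ for even $y\ge0$.

Take the mixed difference of (6) at a triple with $h+2u+2u'=k$. The term $j=0$ gives $\nabla^2g_n(k)$. The term $j\ge1$ gives $(2j+1)^2$ terms $\pm\nabla^2g_n(k+y)$, each with $y\ge(j-1)k+2h$. Thus
$$\mathbf P(V_n=(u,u',h))=\nabla^2g_n(k)+O\big((k/n)^2g_n(k)\,e^{-k|h|/(2n)}\big),$$
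which proves (b).

There are $k^2/4+O(k)$ such triples, and $O(k)$ for each $h$. So
$$Q_n(k)=g_n(k)\Big(\frac{k^4}{(n+k)^2}+O\Big(\frac{k^2}n\Big)\Big).$$
Since $f(x)\sim x^4\phi(x)$ as $x\to\infty$, this proves (c) when $k/\sqrt n\to\infty$. The general case follows by passing to subsequences. ∎

Define the local times below the maximum and their weighted sum by
$$\eta_i=\#\{0\le j\le n:S_j=M_n-i\},\qquad \Sigma_n=\sum_{i\ge0}q^{-i}\eta_i\ge1.$$

**Lemma 8 (deleting excursions).** For $b\ge1$ and any set $\mathcal A$ of triples,
$$\mathbf E[\Sigma_n^b;V_n\in\mathcal A]\le C_b\max\{\mathbf P(V_{n'}\in\mathcal A):\ n/2\le n'\le n,\ n'\equiv n\}.$$
Consequently, for the walk of (F3) and $j\ge0$,
$$E[\Sigma_n^b;D_n=k]\le C_b(1+k^4/n^2)\,P(S_n=k)\qquad(a=1),\tag{8}$$
$$E[\Sigma_n^b;D_n=k,\ \varsigma S_n=k-j]\le C_b(1+j)\,\bar a^{-j/2}P(\varsigma S_n=k)\qquad(a\ne1).\tag{9}$$

*Proof.* Suppose $\eta_i>4l$ with $l\ge1$. Group the first $4l$ excursions from level $M_n-i$ into four consecutive blocks of $l$ excursions each. Mark one time of the maximum and one time of the minimum. At least two blocks have no marked time in their interior, and one of these has length at most $n/2$. Delete that block. The shortened path has the same triple.

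The original path can be recovered from the shortened path, the index of the block, and the block itself. No excursion in the block rises by $i+1$. By gambler's ruin, the sum of $2^{-\text{length}}$ over all such blocks is $(1-\frac1{2i+2})^l$. Hence
$$\mathbf P(\eta_i>4l,\ V_n\in\mathcal A)\le4e^{-l/(2i+2)}\max_{n'}\mathbf P(V_{n'}\in\mathcal A).$$
It follows that $\mathbf E[\eta_i^b;V_n\in\mathcal A]\le C_b(i+1)^b\max_{n'}\mathbf P(V_{n'}\in\mathcal A)$. Minkowski's inequality gives the first claim.

Since $g_{i+2}(k)\ge\frac{i+1}{i+2}g_i(k)$, we have $g_{n'}(k)\le Cg_n(k)$ for the admissible $n'$. Now (8) follows from Lemma 7(b).

The event in (9) consists of at most $1+j$ triples. By Lemma 7(b), each has symmetric probability at most $Cg_n(k)$ at every admissible $n'$. On this event the density of the biased path law with respect to $\mathbf P$ is $\bar a^{-j/2}P(\varsigma S_n=k)/g_n(k)$. This gives (9). ∎

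Write $\mathbf P_{n,k}=\mathbf P(\,\cdot\mid D_n=k)$. Along an $s$-sequence, Lemma 7 shows that each triple has conditional probability $O(k^{-2})$. Together with (8), this gives
$$\min(u_n,u_n',|S_n|)\to\infty\ \text{ in }\mathbf P_{n,k}\text{-probability},\qquad \mathbf E_{n,k}\Sigma_n\le C.\tag{10}$$

Fix $J\ge1$. On $\{u'_n>J\}$, delete all excursions above level $M_n-J$. Let $\omega_J$ be the list that records, for each visit of the reduced path to its maximum, the portion deleted there. Entries may be empty, and heights are measured from $M_n-J$.

**Lemma 9 (the path near its maximum).** Along an $s$-sequence, the $\mathbf P_{n,k}$-law of $(\omega_J,\operatorname{sgn}S_n)$ converges to a probability law depending only on $s$ and $J$.

*Proof.* Put $\xi=(1-s)/2$ and $\zeta=\xi(1-\xi)$. By Lemma 7(c), along every $s$-sequence,
$$\frac{Q_{n-2}(k)}{4Q_n(k)}\to\zeta,\qquad\frac{Q_n(k+2)}{Q_n(k)}\to\frac\xi{1-\xi}.\tag{11}$$
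We first show that $\eta_0$ converges in law to the geometric variable $\eta$ with $P(\eta>j)=\xi^j$.

Take a path of length $n-2i$ with $D=k$. At its first maximum, insert a fixed list of $j$ downward excursions of total length $2i$. For large $k$ this does not change the triple, because the range is at least $k/2$. Different pairs (list, path) give different paths.

The sum of $\zeta^{\text{length}/2}$ over all downward excursions is $(1-\sqrt{1-4\zeta})/2=\xi$. So (11) and Fatou's lemma give
$$\liminf\mathbf P_{n,k}(\eta_0>j)\ge\xi^j\qquad(j\ge0).\tag{12}$$

For the opposite bound, take a path of length $n+2-2j$ with $D=k$, where $j\ge1$. Insert $j$ peaks (an up step followed by a down step) at visits to its maximum, with repetitions allowed. This gives, injectively, a path of length $n+2$ with $D=k+2$. Therefore
$$\sum_{j\ge1}\frac{Q_{n+2-2j}(k)}{4^j\,Q_{n+2}(k)}\ \mathbf E_{n+2-2j,k}\binom{\eta_0+j-1}{j}\le\frac{Q_{n+2}(k+2)}{Q_{n+2}(k)}\to\frac{\xi}{1-\xi}.$$
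By (11) and (12), the $j$th term has lower limit at least $\zeta^jE\binom{\eta+j-1}j$. These lower bounds already sum to
$$E(1-\zeta)^{-\eta}-1=\frac{1-\xi}{1-\zeta-\xi}-1=\frac\xi{1-\xi}.$$
So the term $j=1$ converges to its lower bound, that is, $\mathbf E_{n,k}\eta_0\to E\eta$. With (12), this forces $\eta_0\Rightarrow\eta$.

Time reversal preserves $D_n$ and $\eta_0$ and changes the sign of $S_n$. By (10), the sign is therefore asymptotically uniform and independent of $\eta_0$.

Now let $\omega$ be a possible value of $\omega_J$, with $l$ entries and total length $2i$. Deletion is a bijection onto the corresponding reduced paths, so
$$\mathbf P_{n,k}(\omega_J=\omega,\ \pm S_n>0)=\frac{Q_{n-2i}(k-2J)}{4^iQ_n(k)}\ \mathbf P_{n-2i,k-2J}\big(\eta_0=l,\ u'_{n-2i}>0,\ \pm S_{n-2i}>0\big).$$
The right side converges by (10), (11) and the preceding paragraphs. No mass is lost, because $l+2i\le q^J\Sigma_n$ is tight by (10). ∎

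## 4. The clock and the remainder

### Tilting

Let $\lambda_*<0$ be the abscissa of convergence of $\psi$. A finite abscissa is a singularity, hence a pole, since $1/\psi$ extends to an entire function. So $\psi$ decreases from $\infty$ to $0$ on $(\lambda_*,\infty)$. Thus $\Lambda(\theta)$ is the unique $\lambda>\lambda_*$ with $\psi(\lambda)Eq^{\theta\varsigma S_1}=1$, and $\Lambda$ is analytic.

For $\lambda=\Lambda(\theta)$, let $P^\theta$ tilt the law of each pair (step, duration) by $q^{\theta\varsigma S_1}e^{-\lambda\tau_1}$. Steps and durations remain independent. Write
$$s=E^\theta\varsigma S_1=\frac{\bar aq^{2\theta}-1}{\bar aq^{2\theta}+1},\qquad\mu=E^\theta\tau_1,\qquad\nu=\operatorname{Var}^\theta\tau_1 .$$
Implicit differentiation gives
$$\Lambda'(\theta)=\frac{Ls}\mu,\qquad\Lambda''(\theta)=\frac{L^2\big(\mu^2(1-s^2)+s^2\nu\big)}{\mu^3}>0.\tag{13}$$
Since $\mu=\Upsilon'(\lambda)/\Upsilon(\lambda)\to0$ as $\lambda\to\infty$, the map $\Lambda'$ is a bijection of $\mathbb R$.

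On each half-plane $\operatorname{Re}\lambda\ge\lambda_1>\lambda_*$ we have $|\psi(\lambda)|\le Ce^{-c\sqrt{|\lambda|}}$. Hence $\tau_1$ has all negative moments, and its tilted density $p_\lambda$ is bounded. The classical local limit theorem for densities applies uniformly for $\lambda$ in compact subsets of $(\lambda_*,\infty)$.

Put
$$\kappa(y)=e^{-\lambda y}P(\tau_1>y)\mathbf 1_{y\ge0}\le Ce^{-cy},\qquad\bar\kappa=\int\kappa.$$
For $n\ge1$ let $Y=1+\tau_1+\tau_1^{-1}+|t-T_n|$ and
$$w_t^{(b)}(n)=\psi(\lambda)^{-n}e^{-\lambda t}E[Y^b;N_t=n]=E^\theta[Y^b\kappa(t-T_n)].$$
Then
$$E[Y^b;N_t=n]\,P(\varsigma S_n=k)=e^{t\Lambda(\theta)-\theta Lk}\,w_t^{(b)}(n)\,P^\theta(\varsigma S_n=k).\tag{14}$$
Let $\phi_A$ denote the centred normal density of variance $A$.

**Lemma 10.** Let $\theta$ range over a compact set, and let $t\ge1$ and $b\ge0$.

(a) We have $w_t^{(b)}(n)\le C_b\,n^{-1/2}\exp\big(-c(t-\mu n)^2/(t+n)\big)$.

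(b) Suppose that $t\to\infty$, that $\theta$ converges, and that $t-\mu n=O(\sqrt t)$. Then
$$w^{(0)}_t(n)\sim\bar\kappa\,\phi_{n\nu}(t-\mu n),\qquad E[Y\mid N_t=n]\le C.$$
Condition on $N_t=n$ and on $S_0,\dots,S_n$, and select a fixed number of complete pieces, with prescribed signs. Their joint law with the incomplete piece on $[T_n,t]$ converges in total variation. The limit depends only on $\lim\theta$ and the prescribed signs, and the convergence is uniform in the walk and in the selected indices.

*Proof.* Condition on $\tau_1$ and use $\sup p_\lambda^{*(n-1)}\le Cn^{-1/2}$. This gives $w^{(b)}_t(n)\le C_bn^{-1/2}$, the case $n=1$ being trivial. The same bound holds with $\lambda+\epsilon$ in place of $\lambda$, for small $|\epsilon|$. Comparing the two normalizations gives
$$w_t^{(b)}(n)\le C_bn^{-1/2}\exp\big(\epsilon(t-\mu n)+Cn\epsilon^2\big).$$
Take $\epsilon=-c(t-\mu n)/(t+n)$ to obtain (a).

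We have $w_t^{(0)}(n)=\int\kappa(y)p_\lambda^{*n}(t-y)\,dy$. Its asymptotics follow from the local limit theorem and dominated convergence. Part (a) then bounds $E[Y\mid N_t=n]$.

The conditional density of $i$ selected durations and of $t-T_n$ is
$$p_\lambda(y_1)\cdots p_\lambda(y_i)\,\kappa(y)\ \frac{p_\lambda^{*(n-i)}(t-y-y_1-\dots-y_i)}{w_t^{(0)}(n)}.$$
The last factor is asymptotic to $1/\bar\kappa$, so Scheffé's lemma applies. Given these durations and the signs, the pieces are independent, with laws that do not depend on $t$ or $n$. ∎

### Moments and limit law of the remainder

Define
$$K_t=\begin{cases}D_{N_t},&a=1,\\ \varsigma S_{N_t},&a\ne1.\end{cases}$$
Fix $\gamma\in(0,1/2)$ with $q^{2\gamma}<p$. For $b\ge1$ put
$$\mathcal E=\big(e^{b\mathcal R_t}+e^{-\gamma\mathcal R_t}\big)\mathbf 1_{N_t\ge1}.$$

**Proposition 11.** Uniformly for $t\ge1$, integers $k,j\ge0$ and $\theta$ in a compact set,
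$$E[\mathcal E;D_{N_t}=k]\le Ct^{-1/2}(1+k^4/t^2)\,e^{t\Lambda(\theta)-\theta Lk}\qquad(a=1),\tag{15}$$
$$E[\mathcal E;D_{N_t}=k,\ K_t=k-j]\le Ct^{-1/2}(1+j)\,\bar a^{-j/2}e^{t\Lambda(\theta)-\theta Lk}\qquad(a\ne1).\tag{16}$$
The left side of (15) is also at most $Ct^{-1/2}$.

*Proof.* Given $N_t=n$, the durations $\tau_1,\dots,\tau_n$ are exchangeable and independent of $S$. Also $E|\mathcal N|^{-2\gamma}$ and $Eq^{2\gamma G}$ are finite. So (3), (4) and Minkowski's inequality give
$$E[\mathcal E;N_t=n,V_n\in\mathcal A]\le C\,E[Y^b;N_t=n]\,E[\Sigma_n^b;V_n\in\mathcal A].$$
Insert (8) or (9), then (14) and the bound $P^\theta(\varsigma S_n=k)\le Cn^{-1/2}$. Summing over $n$ with Lemma 10(a) gives (15) and (16).

For the last assertion take $\theta=0$ and use $(1+k^4/n^2)g_n(k)\le Cn^{-1/2}$ instead. ∎

Call a sequence $(t,r)$ *admissible* if $t\to\infty$, $r$ stays in the range of Theorem 1 for some $\varepsilon$, and $r/t$ converges to some $v\in\mathcal V$. Along such a sequence we take $\theta=\theta_{r/t}$.

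**Proposition 12.** Along an admissible sequence, let $Lk=r+O(1)$, $t-\mu n=O(\sqrt t)$ and $n\equiv k$. Given $\{N_t=n,K_t=k\}$, the variable $d_t-Lk$ converges in law to a variable $\Xi^v$ whose law depends only on $v$. This law has no atoms and charges every open interval of some right half-line.

*Proof.* By (13), $(n,k)$ is an $s$-sequence, where $s$ is evaluated at $\theta_v$. Put $O_t=H_t-LS_n$, which is a function of the incomplete piece.

*Case $a=1$.* Split the integral defining $\Gamma_t$ according to the pieces. By (4), (10) and Lemma 10(b), the pieces that start at levels at most $M_n-J$ contribute at most $Cq^{-J}$ in conditional mean.

On $\{u_n'>J\}$, the number, relative levels and signs of the remaining pieces are determined by $\omega_J$. By Lemmas 9 and 10(b), their contribution converges in law, jointly with $\operatorname{sgn}S_n$ and $O_t$, to a strictly positive variable. Letting $J\to\infty$ shows that $(\Gamma_t,\operatorname{sgn}S_n,O_t)$ converges in law, with first limit coordinate in $(0,\infty)$.

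By (10), the variables $u_n$, $u'_n$ and $|S_n|$ tend to infinity in probability. Lemmas 5 and 6 therefore give
$$d_t-Lk=\log(\Gamma_t\mathcal N^2)-2LG-\operatorname{sgn}(S_n)\,O_t+o_P(1).\tag{17}$$

*Case $a\ne1$.* Here $0<s<1$, and the steps form a uniformly random arrangement with $\varsigma S_n=k$. The first $J$ and last $J$ steps converge jointly to i.i.d. signs of mean $\varsigma s$. By Hoeffding's inequality for sampling without replacement, with probability at least $1-Ce^{-cJ}$,
$$\varsigma S_j\ge sj/2\quad\text{and}\quad\varsigma(S_n-S_{n-j})\ge sj/2\qquad\text{for all }J\le j\le n.$$

On this event $u_n$ is determined by the first and last $J$ steps. Moreover, the complete pieces other than the first and last $J$ contribute at most $Ce^{-cJ}$ in mean on this event to $\Gamma'_t=A_te^{-2H_t^+}$. By Lemma 10(b), $(u_n,\Gamma_t',O_t)$ converges in law, and the limit of $\Gamma'_t$ is positive. Lemmas 5 and 6 give
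$$d_t-Lk=\varsigma O_t+2\big(Lu_n-LG+O_t\mathbf 1_{\varsigma=-1}\big)^++\log(1+\Gamma_t'\mathcal N^2)+o(1).\tag{18}$$

In both cases $\mathcal N$ and $G$ are independent of the other variables, so $d_t-Lk$ converges in law. Conditionally on everything except $\mathcal N$, the limit has a density that is positive on a right half-line. This gives the last assertion. ∎

## 5. Proof of Theorem 1 and Corollary 2

Consider an admissible sequence along which $r$ converges modulo $L$. By (5), the event $\{N_t=0,\ d_t>r\}$ has superexponentially small probability, so we ignore it.

**Step 1: values of $LK_t$ far from $r$ are negligible.** Choose $b\ge1+\sup|\theta|$. On $\{D_{N_t}=k,\ r<d_t\le r+\delta\}$ we have $\mathcal R_t\in(y,y+\delta]$, where $y=r-Lk$. Also
$$t\Lambda(\theta)-\theta Lk=-tI(r/t)+\theta y.$$

Suppose $a=1$. Then $\theta\ge0$ and $\rho_t(r)\asymp t^{-1/2}(1+r^4/t^2)e^{-tI(r/t)}$. By (15) and Markov's inequality, the event has probability at most
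$$C\rho_t(r)\,(1+|y|)^4\,e^{\theta y}\min(e^{-by},e^{\gamma y}).$$
The factor multiplying $\rho_t(r)$ decays exponentially in $|y|$.

Suppose $a\ne1$, and require in addition that $K_t=k-j$. By (16), the probability is at most
$$C\rho_t(r)\,(1+j)\,\bar a^{-j/2}e^{\theta y}\min(e^{-by},1).$$
It vanishes unless $y\ge-Lj-L-\delta$, because $d_t\ge|H_t|\ge L(k-j)-L$. Since $v>0$, (13) gives $\bar a^{1/2}q^{\theta_v}>1$. So the factor multiplying $\rho_t(r)$ decays exponentially in $j+|y|$ on the relevant set. Note that $|LK_t-r|\le|y|+Lj$.

In both cases we conclude that
$$\lim_{J\to\infty}\limsup_{t\to\infty}\ \rho_t(r)^{-1}P\big(r<d_t\le r+\delta,\ |LK_t-r|>J\big)=0.$$

**Step 2: the terms with $Lk=r+O(1)$.** By (14),
$$P(N_t=n,K_t=k)=e^{-tI(r/t)+\theta(r-Lk)}\,w_t^{(0)}(n)\,P^\theta(\varsigma S_n=k)\times\begin{cases}1,&a\ne1,\\ Q_n(k)/g_n(k),&a=1.\end{cases}$$
By Lemmas 10(a) and 7(b), the terms with $|t-\mu n|>J\sqrt t$ sum to at most $\epsilon_J\rho_t(r)$, where $\epsilon_J\to0$ as $J\to\infty$.

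For the other terms use Lemma 10(b) and the de Moivre–Laplace theorem. Since $k=st/\mu+O(1)$, a Riemann sum gives
$$\sum_{n\equiv k}w_t^{(0)}(n)P^\theta(\varsigma S_n=k)\sim\bar\kappa\int\phi_{\nu t/\mu}(\mu y)\,\phi_{(1-s^2)t/\mu}(sy)\,dy=\frac{\bar\kappa L}{\mu\sqrt{2\pi t\Lambda''(\theta)}}.$$

If $a=1$, put $\mu_0=E\tau_1$, so that $\sigma^2=L^2/\mu_0$. In the central window $k/\sqrt n\sim\sqrt{\mu/\mu_0}\;r/(\sigma\sqrt t)$. Lemma 7(c) then gives
$$\frac{Q_n(k)}{g_n(k)}\sim\frac{(\mu/\mu_0)^2}{(1+s)^2}\,(f/\phi)\Big(\frac r{\sigma\sqrt t}\Big).$$
Indeed, if $r/\sqrt t$ is bounded then $\mu\to\mu_0$, and if $r/\sqrt t\to\infty$ we use $(f/\phi)(x)\sim x^4$.

Evaluating all quantities at $\theta_v$, define
$$\mathsf c(v)=\frac{\bar\kappa\,\sigma}{\mu\sqrt{\Lambda''(\theta_v)}}\times\begin{cases}1,&a\ne1,\\(\mu/\mu_0)^2(1+s)^{-2},&a=1.\end{cases}$$
Proposition 12 now yields, uniformly over intervals $\mathcal I$,
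$$\rho_t(r)^{-1}P(K_t=k,\ d_t-Lk\in\mathcal I)=L\,\mathsf c(v)\,e^{\theta_v(r-Lk)}P(\Xi^v\in\mathcal I)+o(1).\tag{19}$$

**Step 3: conclusion.** Set
$$\Theta_\delta(v,r)=L\,\mathsf c(v)\sum_{k\in\mathbb Z}e^{\theta_v(r-Lk)}\,P(r<Lk+\Xi^v\le r+\delta).\tag{20}$$
The series converges by Step 1 and Fatou's lemma. It is $L$-periodic in $r$, and it is positive by Proposition 12.

Steps 1 and 2 show that
$$P(r<d_t\le r+\delta)/\rho_t(r)\to\Theta_\delta(v,r_0)$$
along every admissible sequence with $r/t\to v$ and $r\to r_0$ modulo $L$. Every pair $(v,r_0)$ arises from such a sequence, so a diagonal argument shows that $\Theta_\delta$ is continuous. Compactness then gives the asserted uniformity.

At $v=\ell$ we have $\theta_v=0$, $\bar\kappa=\mu$ and $\mathsf c(\ell)=1$. Hence $\Theta_L(\ell,\cdot)=L$. This proves Theorem 1. ∎

**Proof of Corollary 2.** By (5) and the bound $P(N_t\ge n)\le e^t\psi(1)^n$, the event $\{d_t>C't\}$ is negligible when $C'$ is large.

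Sum Theorem 1 over the remaining intervals $(r+y,r+y+L]$ with $y\in L\mathbb N_0$. Here $\theta=I'(r/t)$ satisfies $\theta\sqrt t\to\infty$. By convexity of $I$, the term with shift $y$ is at most $C(1+y/r)^4e^{-\theta y}$ times the first term. For $y\le J/\theta$ we have $y=o(\sqrt t)$, and the ratio is $(1+o(1))e^{-\theta y}$. Sum the geometric series and let $J\to\infty$.

The second assertion follows from $(f/\phi)(x)\sim x^4$. ∎

## 6. Proof of Theorem 3

Take $\theta=0$ and $b=1$.

**Replacing $d_t$ by $LK_t$.** The events $\{d_t\le r\}$ and $\{LK_t\le r\}$ can differ only if $|d_t-LK_t|\ge|r-LK_t|$. The probability $P(N_t=0)$ is exponentially small. By Proposition 11, the remaining probability is at most
$$Ct^{-1/2}\sum_ke^{-\gamma|r-Lk|}\qquad\text{if }a=1,$$
and at most
$$Ct^{-1/2}\sum_{j\ge0}(1+j)\,\bar a^{-j/2}\sum_k\min\big(1,e^{-\gamma(|r-L(k-j)|-Lj)}\big)\qquad\text{if }a\ne1.$$
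The last inner sum is $O(1+j)$. So both bounds are $O(t^{-1/2})$, uniformly in $r$.

**The law of $K_t$.** Condition on $N_t=n\ge1$. In Kolmogorov distance, $K_t$ is within $Cn^{-1/2}$ of $\sqrt n\,\mathcal D$ if $a=1$, by Lemma 7(a). It is within $Cn^{-1/2}$ of $sn+\sqrt{n(1-s^2)}\,\mathcal N$ if $a\ne1$, by the classical Berry–Esseen theorem.

The functions $xf(x)$ and $x\phi(x)$ are bounded. So replacing $\sqrt n$ by $\sqrt{t/\mu}$ costs at most $C|\log(\mu n/t)|$. By Lemma 10(a), both errors have mean $O(t^{-1/2})$. This settles the case $a=1$.

For $a\ne1$ we also use the Berry–Esseen theorem for renewal counts [9]: if $E\tau_1^3<\infty$, the law of $N_t$ is within $O(t^{-1/2})$ of the normal law with mean $t/\mu$ and variance $\nu t/\mu^3$. By (13), the resulting normal approximation to $LK_t$ has mean $\ell t$ and variance $\sigma^2t$.

**Other starting points.** Let $T$ be the hitting time of the bifurcation lines. Both $T$ and $d(X_0,X_T)$ are integrable [2, §4]. On $\{T\le t/2\}$, apply the result just proved at time $t-T$, using (F2) and the strong Markov property. The conditional error is at most $Ct^{-1/2}(1+T+d(X_0,X_T))$. Take expectations, and use $P(T>t/2)=O(1/t)$.

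**Optimality.** Let $p<p'$ and $\beta p=\beta'p'$. The two processes have the same height process, and hence the same $\ell$, $\sigma$ and $\mathcal Z$. In Lemma 6 use the same $H$ and $\mathcal N$ for both, and couple $G\ge G'$. Then $P(G'=0<G)=1/p-1/p'>0$. Lemma 5 gives $d_t\le d_t'$.

By (17) and (18), the limits at $v=\ell$ satisfy $\Xi\le\Xi'$, with strict inequality with positive probability. For $a\neq1$ we use here that the limit of $u_n$ is at least $2$ with positive probability. So there is $y$ with $P(\Xi\le y)>P(\Xi'\le y)$.

Take $k=\lfloor\ell t/L\rfloor$ if $a\ne1$, and $k=\lfloor\sqrt t\rfloor$ if $a=1$. By (19), for large $t$,
$$P(d_t\le Lk+y)-P(d_t'\le Lk+y)\ge P(K_t=k,\ d_t\le Lk+y<d'_t)\ge ct^{-1/2}.$$
Hence the two approximation errors cannot both be $o(t^{-1/2})$. ∎

## 7. Proof of Theorem 4

At time $T_n$, (4) gives $2q^{-4}\min_{j\le n}\tau_j\le\Gamma_{T_n}\le2q^2T_n$. By (3), for a sufficiently large $C$,
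$$P\big(|d_{T_n}-LD_n|>C\log N\big)\le N^{-4}\qquad(1\le n\le N,\ N\ge2).$$
Also $|LD_n-\Psi_{0,T_n}(H)|\le4L$. By (F2) and the strong Markov property, the same bounds apply between any two times $T_i<T_j$ with $j\le N$. A union bound and the Borel–Cantelli lemma give
$$\max_{i\le j\le N}\big|d(X_{T_i},X_{T_j})-\Psi_{T_i,T_j}(H)\big|=O(\log N)\quad\text{a.s.}$$
The maximal displacements of $X$ during the intervals $[T_n,T_{n+1}]$ are i.i.d. with an exponential moment [2, §4], and $N_t=O(t)$ almost surely. So the estimate extends to all $t_1\le t_2\le t$, with error $O(\log t)$.

We now apply [4, Theorem 1]. It states that a process with i.i.d. pieces, whose durations and maximal displacements have exponential moments, can be coupled with Brownian motion of the same asymptotic drift and variance with almost sure error $O(\log t)$. This gives
$$\sup_{t'\le t}|\varsigma H_{t'}-\widetilde B_{t'}|=O(\log t)\quad\text{a.s.}$$
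Since $\Psi$ is even and Lipschitz in the uniform norm, the main assertion follows.

If $\ell>0$, the largest drop of $\widetilde B$ up to time $t$ is $O(\log t)$ almost surely. Hence $d_t=\ell t+\sigma B_t+O(\log t)$, and the stated consequences are immediate.

If $\ell=0$, Brownian scaling gives the functional limit theorem. The upper limit follows from Strassen's law, because $\Psi_{0,1}(g)\le\int_0^1|g'|\le1$ on Strassen's ball, with equality for $g(t)=t$.

For the lower limit, note that $\mathcal D$ is at least the range of $B$ on $[0,1]$. Conversely, for small $x$ we have $\mathcal D\le x$ whenever $B$ stays in $(-x^2,x-3x^2)$ and ends above $x-4x^2$. The Brownian series (7) then shows that the probabilities that the range, or $\mathcal D$, is at most $x$ are both
$$\exp\big(-(1+o(1))\,\pi^2/(2x^2)\big)\qquad(x\downarrow0).$$

Apply the first Borel–Cantelli lemma to the range, which is monotone in time, along geometric sequences of times. This gives
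$$\liminf_{t\to\infty}\Psi_{0,t}(B)\sqrt{(\log\log t)/t}\ge\pi/\sqrt2.$$
For the reverse inequality, apply the second Borel–Cantelli lemma to the independent variables $\Psi_{t_{n-1},t_n}(B)$ with $t_n=n^n$, and use
$$\Psi_{0,t_n}(B)\le\Psi_{t_{n-1},t_n}(B)+6\max_{[0,t_{n-1}]}|B|.$$
The last term is almost surely $o(\sqrt{t_n/\log\log t_n})$ by the law of the iterated logarithm. ∎
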